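\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\uc}{\mathbb S^1}
\newcommand{\ph}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\be}{\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\E}{\mathcal E}
\newcommand{\imp}{\operatorname{Imp}}
\newcommand{\dia}{\operatorname{diam}}
\newcommand{\area}{\operatorname{area}}

\title{Siegel disks in locally connected models of Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ph$ be the finest monotone map of a connected polynomial Julia set onto a
locally connected continuum. We show that $\ph$ preserves an invariant Siegel
disk if and only if a wandering continuum joins the disk to a critical point.
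This replaces the Siegel configurations in the non-degeneracy criterion of
Blokh, Curry and Oversteegen by a condition which does not involve external
rays. We also show that $\ph$ is either constant or one-to-one outside a set of
angles of Hausdorff dimension less than one. Using theorems of Dudko--Lyubich
and of Zhang, we deduce that $\ph$ collapses no Fatou domain of any quadratic
polynomial, and that the same holds in all degrees for almost all rotation
numbers. In particular, for irrational $\theta$ the model of
$e^{2\pi i\theta}z+z^2$ is non-degenerate exactly when $\theta$ is a Brjuno
number.
\end{abstract}

\section{Introduction}

A model of a dynamical system is useful to the extent that one knows what it
forgets. If a polynomial Julia set is locally connected, the pinched disk model
of Douady and Thurston forgets none of its topology. Without local connectivity
a model may forget a great deal. We study how much is lost, particularly in the
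presence of Siegel disks.

Throughout, $P$ is a polynomial of degree $d\ge2$ with connected Julia set $J$,
filled Julia set $K$ and basin of infinity $U_\infty=\C\sm K$. For
$\be\in\uc=\mathbb R/\mathbb Z$ we write $R_\be$ for the external ray and
$\imp(\be)$ for its impression, and we set $\si(\be)=d\be$. A point is
\emph{bi-accessible} if two or more external rays land at it. The word
\emph{preperiodic} includes periodic.

For polynomials with neither Siegel nor Cremer points, Kiwi \cite{Ki04}
constructed a locally connected model whose fibers are finite unions of
impressions and are trivial at preperiodic points. Blokh, Curry and Oversteegen
\cite{BCO} proved that every $J$ has a \emph{finest map} $\ph$: a monotone map
onto a locally connected continuum, the \emph{finest model}, through which all
such maps factor. They extended $\ph$ to a semiconjugacy, defined on the plane,
between $P$ and a topological polynomial. Call a bounded Fatou domain $U$
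\emph{collapsed} if $\ph(\partial U)$ is a point. The extension is one-to-one on
$U_\infty$ and on the domains which are not collapsed.

The finest model can be a point, as it is for a quadratic polynomial with a
Cremer fixed point \cite{BO}. By the criterion of \cite{BCO}, it is
non-degenerate exactly when $P$ has a bounded attracting or parabolic domain,
infinitely many repelling bi-accessible periodic points, or a \emph{Siegel
configuration}. The last condition asks for finite sets of angles which
generate a Siegel gap and whose impressions form wandering continua disjoint
from the impressions of all other angles. To verify it one must already control
the external rays near the Siegel disk.

The existence and invariance of the model have since been extended to planar
compacta \cite{LLY}, to rational maps \cite{LYY} and to compacta in closed
surfaces \cite{LTYZ}. These results do not decide what is collapsed. In that
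direction, non-degeneracy is inherited from polynomial-like restrictions
\cite{BOT}. Siegel disks are understood when local connectivity is available,
as for quadratic polynomials with almost every rotation number \cite{PZ} and
at Siegel boundaries of bounded type in any degree \cite{Ya}. Our aim is a
criterion which needs no such information.

A continuum $W$ is \emph{wandering} for a map $f$ if the sets $f^n(W)$, $n\ge0$,
are pairwise disjoint. Call a Siegel disk $\Delta$ of period $m$
\emph{tethered} if some continuum $W\subset K$, wandering for $P^m$, meets
$\Delta$ and contains a critical point of $P^m$. Let $\omega$ be the harmonic
measure on $\partial\Delta$ seen from the center of $\Delta$.

\begin{thm}\label{main1}
For a periodic Siegel disk $\Delta$ of $P$ the following are equivalent.
\begin{enumerate}
\item $\Delta$ is not collapsed.
\item $\Delta$ is tethered.
\item Some continuum $A\subset K$ with $\omega(A)=0$ meets $\Delta$ and contains
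the landing point of an external ray.
\end{enumerate}
\end{thm}

Nothing is assumed about the rotation number, the topology of $\partial\Delta$
or the other critical orbits.

As in \cite{BCO}, the fibers of $\ph|_J$ are called \emph{K-sets}. Each
impression $\imp(\be)$ lies in one K-set $X(\be)$, and the angles with a given
K-set form a \emph{K-class}. Put
\[
\E=\{\be\in\uc:\ X(\be)\text{ is not a point}\}.
\]
The next theorem simplifies the criterion of \cite{BCO} and strengthens its
conclusion: a finest map which is not constant is one-to-one almost everywhere.

\begin{thm}\label{main2}
The following are equivalent.
\begin{enumerate}
\item The finest model of $J$ is non-degenerate.
\item $P$ has a bounded attracting or parabolic domain, infinitely many
repelling bi-accessible periodic points, or a tethered Siegel disk.
\item The Hausdorff dimension of $\E$ is less than $1$.
\end{enumerate}
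\end{thm}

Tethers can be found in cases where local connectivity is unknown or false.
Let $\mathcal{PZ}$ be the set of irrational numbers whose continued fraction
entries satisfy $\log a_n=O(\sqrt n)$. It has full measure.

\begin{thm}\label{main3}
Suppose that $P$ is quadratic, or that $P$ has any degree and the rotation
numbers of its Siegel disks belong to $\mathcal{PZ}$. Then all periodic Siegel
disks of $P$ are tethered. For every $P$ with this last property the following
hold.
\begin{enumerate}
\item No Fatou domain is collapsed, so $\ph$ is one-to-one on $\C\sm J$.
\item The finest model is a point if and only if $K$ has empty interior and $P$
has only finitely many repelling bi-accessible periodic points.
\item A periodic K-set is non-degenerate if and only if it contains a Cremer
point.
\item If $P$ has no Cremer points, then all K-classes are finite, every
preperiodic point of $J$ is a K-set at which $J$ is locally connected, and $\E$
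has Hausdorff dimension $0$.
\end{enumerate}
\end{thm}

Thus in degree two Kiwi's conclusions above hold with arbitrary Siegel disks.
This includes disks with no critical point on the boundary, for which $J$ is
not locally connected.

\begin{cor}\label{brjuno}
Let $\theta$ be irrational. The Julia set of
$P_\theta(z)=e^{2\pi i\theta}z+z^2$ has a non-degenerate finest model if and
only if $\theta$ is a Brjuno number.
\end{cor}

The tethers in Theorem~\ref{main3} come from deep results in the preprints of
Dudko and Lyubich \cite{DL} and of Zhang \cite{Zh}. Theorems~\ref{main1} and
\ref{main2} do not depend on them. We do not prove that every Siegel disk in
degree $d\ge3$ is tethered; this question is close to the conjectures on mother
hedgehogs stated in \cite{DLZ}.

Section~\ref{prelim} collects preliminaries. In Section~\ref{small} we show
that most pullbacks of a wandering continuum are exponentially small, adapting
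the area count of inverse branches due to Lyubich \cite{Ly} and to Freire, Lopes
and Ma\~n\'e \cite{FLM}. In Section~\ref{siegel} we prove Theorem~\ref{main1} by
stringing pullbacks of a tether into a random chain. The chains play the role of
bubble rays (see \cite{Ya}) and are organized as a geometric coding tree (see
\cite{Pr}). The way we cut the plane with them is modeled on the well-slicing
families of \cite{BCO}. Section~\ref{criterion} contains the remaining proofs.

\section{K-sets and cuts}\label{prelim}

The \emph{hull} of a planar continuum is its union with its bounded
complementary domains. A continuum is \emph{full} if it equals its hull. Set
$\Phi(\be)=\ph(\imp(\be))$; this is a continuous map of $\uc$ onto $\ph(J)$. We
use the following facts from \cite[Sections 3--5]{BCO}. The second half of (e)
is established there in the proof of the criterion, and (g) comes from
\cite{Ki02}.

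\begin{thm}[\cite{BCO}]\label{bco}\leavevmode
\begin{enumerate}
\item[(a)] K-sets are the classes of the smallest closed equivalence relation on
$J$ for which every impression lies in one class. They are continua, $P$ maps
K-sets onto K-sets, and $\si$ maps K-classes onto K-classes.
\item[(b)] The map $\ph$ extends to a map of the sphere onto itself whose fibers
are the hulls of K-sets and the remaining points. The boundary of
$\ph(U_\infty)$ in $\C$ is $\ph(J)$.
\item[(c)] If $\{x\}$ is a K-set, then $J$ is locally connected at $x$.
\item[(d)] Periodic attracting and parabolic domains are not collapsed.
\item[(e)] If there are infinitely many repelling bi-accessible periodic points,
then $\ph(J)$ is non-degenerate. If $\ph(J)$ is a non-degenerate dendrite, then
there are infinitely many such points.
\item[(f)] A periodic K-set with a finite K-class is a repelling or parabolic
point. Every periodic K-set contains only finitely many bi-accessible repelling
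or parabolic periodic points.
\item[(g)] A wandering K-set has a finite K-class.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{BFMOT}; see {\cite[Section 5.1]{BCO}}]\label{fixed}
Let $f$ be an iterate of $P$ and let $X\subset J$ be a full continuum with
$f(X)\subset X$. Suppose that each fixed point of $f$ in $X$ is repelling or
parabolic and is the landing point of an $f$-invariant external ray. Then $X$
is a point.
\end{thm}

Two standard facts will also be needed. First, a compact subset of $\uc$ which
an iterate of $\si$ maps bijectively onto itself is finite
\cite[Lemma 18.8]{Mi}. Second, if $f$ is a polynomial and $X$ is a continuum,
then $f^{-1}(X)$ has finitely many components. Each of them maps onto $X$, and
all points of $X$ have the same number of preimages in it, counted with
multiplicity. In particular, the components of the preimage of a K-set are
K-sets. Since the boundary of a Fatou domain is connected, it follows that
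\begin{equation}\label{orbit}
\text{a bounded Fatou domain $U$ is collapsed if and only if $P(U)$ is.}
\end{equation}

\begin{lem}\label{hull}
Let $W\subset K$ be a continuum which meets $J$ and is wandering for an iterate
$f$ of $P$. Then the hull of $W$ is wandering. If $W\subset J$, then $W$ is full.
\end{lem}

\begin{proof}
The map $f^n$ sends the hull of $W$ into the hull of $f^n(W)$. Two disjoint
continua have disjoint hulls unless one lies in a bounded complementary domain
of the other. For subcontinua of $K$ such a domain misses $J$, whereas every
$f^n(W)$ meets $J$. This proves the first claim. If $W\subset J$ is not full, its
hull contains a Fatou domain. This domain would wander, contrary to Sullivan's
theorem.
\end{proof}

Let $\Delta$ be a Siegel disk of period $m$. Fix a conformal map
$h:\D\to\Delta$ with $P^m(h(w))=h(e^{2\pi i\theta}w)$. The \emph{internal ray} of
angle $t$ is $L_t=\{h(re^{2\pi it}):0\le r<1\}$.

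\begin{lem}\label{cuts}\leavevmode
\begin{enumerate}
\item Suppose that distinct external rays $R,R'$ land at points of a continuum
$C\subset K$. Then the two components of $U_\infty\sm(R\cup R')$ lie in different
components of $\C\sm(R\cup C\cup R')$.
\item Suppose that distinct internal rays $L,L'$ of $\Delta$ land, and let
$\gamma$ be the closure of $L\cup L'$. Then no continuum $C\subset K\sm\gamma$
meets both components of $\Delta\sm\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Otherwise there is a closed curve which misses $C\cup R'$ and crosses $R$
exactly once, transversally. Its winding number vanishes on the unbounded
connected set $C\cup R'$ and near infinity. So it vanishes at both ends of $R$,
although it jumps exactly once along $R$.

(2) Otherwise join two points of $C$ by an arc $\delta\subset\Delta$ which
crosses $\gamma$ exactly once, transversally. The ends of $\gamma$ belong to
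$\partial U_\infty$ and not to the compact set $C\cup\delta\subset K$. Hence they
can be joined by a path $\eta$ which misses $C\cup\delta$. The winding number of
the closed curve $\gamma\cup\eta$ is constant on $C$, but takes different values
at the two ends of $\delta$.
\end{proof}

\section{Most pullbacks of a wandering continuum are small}\label{small}

\begin{lem}\label{shrink}
Let $f$ be a polynomial of degree $k\ge2$, let $W$ be a full wandering continuum
(possibly a point), and let $\eps>0$. Then there are a closed Jordan disk $N$
containing $W$ in its interior and a constant $C$ with the following property.
For all $n\ge0$ and $y\in N$, at most $Ce^{4\eps n}$ points of $f^{-n}(y)$ lie in
components of $f^{-n}(N)$ of diameter greater than $e^{-\eps n}$.
\end{lem}

\begin{proof}
Choose an integer $M\ge (k-1)\eps^{-1}\log k$. As $W$ is full and wandering, it
has a bounded Jordan neighborhood $U$ with $f^j(U)\cap U=\emptyset$ for
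$1\le j\le M$. Thus any orbit visits $U$ at most $n/M+1$ times during the moments
$1,\dots,n$.

Let $V$ be a component of $f^{-n}(U)$. The domains $f^j(V)$, $0\le j\le n$, are
simply connected. The degree of $f:f^j(V)\to f^{j+1}(V)$ is at most $k$. It equals
$1$ unless $f^j(V)$ contains a critical point $c$, in which case
$f^{n-j}(c)\in U$. Hence $f^n:V\to U$ has degree at most
\[
\delta_n=k^{(k-1)(n/M+1)}\le k^{k-1}e^{\eps n}.
\]

Let $\psi:U\to\D$ be conformal. Choose $\rho<1$ with $|\psi|<\rho$ on $W$, and set
$N=\{|\psi|\le\rho\}$. Put $F=\psi\circ f^n|_V$, and let $\lambda(s)$ be the total
length of the curves $\{|F|=s\}$. By the Cauchy--Schwarz inequality,
\[
\lambda(s)^2=\Bigl(\int_0^{2\pi}\sum_{F(z)=se^{it}}\frac{s\,dt}{|F'(z)|}\Bigr)^2
\le 2\pi s\,\delta_n\int_0^{2\pi}\sum_{F(z)=se^{it}}\frac{s\,dt}{|F'(z)|^2}.
\]
Therefore $\int_\rho^1\lambda(s)^2\,ds/s\le2\pi\delta_n\area(V)$. For almost every
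$s\in(\rho,1)$, each component of $f^{-n}(N)$ in $V$ is surrounded by one of these
curves, and so has diameter at most $\lambda(s)$. If one such component has
diameter greater than $e^{-\eps n}$, then
\[
\area(V)\ge \frac{e^{-2\eps n}\log(1/\rho)}{2\pi\delta_n}.
\]
The domains $V$ are disjoint and lie in a bounded set independent of $n$. So only
$O(\delta_ne^{2\eps n})$ of them satisfy this inequality, and each contains at
most $\delta_n$ points of $f^{-n}(y)$.
\end{proof}

Here is a first consequence.

\begin{lem}\label{dimension}
Suppose that $X(\be)$ is wandering, and let $\eps>0$. Then $\be$ lies in the
interior of an arc $I$ such that the angles of $\E$ whose orbits enter $I$
infinitely often form a set of Hausdorff dimension at most $4\eps/\log d$.
\end{lem}

\begin{proof}
By Lemma~\ref{hull}, $X(\be)$ is full. Let $N$ be given by Lemma~\ref{shrink} for
$P$ and $X(\be)$. By upper semi-continuity there is a closed arc $I\ne\uc$ around
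$\be$ with $\ph^{-1}(\Phi(I))\cap J\subset N$. Choose $y\in R_\be$ so that the part
of $R_\be$ between $y$ and $J$ lies in $N$.

Let $I'$ be one of the $d^n$ components of $\si^{-n}(I)$. As $\ph$ is monotone,
the K-sets of the angles in $I'$ form a continuum. It lies in one component
$N(I')$ of $P^{-n}(N)$. This component also contains the point of $P^{-n}(y)$ whose
external angle is in $I'$. Hence $\dia N(I')>e^{-\eps n}$ for at most
$Ce^{4\eps n}$ arcs $I'$. An angle of $\E$ which enters $I$ infinitely often
belongs to such an arc for infinitely many $n$. These arcs are shorter than
$d^{-n}$, and $\sum_n e^{4\eps n}d^{-ns}<\infty$ for $s>4\eps/\log d$.
\end{proof}

\section{Siegel disks which are not collapsed by the finest map}\label{siegel}

In this section $\Delta$ is a Siegel disk of period $m$, $f=P^m$, and
$\Delta_r=h(\{|w|<r\})$. Almost every internal ray lands, and $\omega$ is the image
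of Lebesgue measure under the landing map. Thus $\omega$ is $f$-invariant. By the
theorem of F. and M. Riesz it has no atoms.

Call a compact set $A$ \emph{thin} if $\omega(A)=0$. Preimages of thin sets are
thin. A wandering continuum $W$ is thin, because the sets $f^{-n}(W)$ are pairwise
disjoint and have the same measure.

\subsection{From a tether to a landing point}

We need the following theorem of Przytycki.

\begin{thm}[\cite{Pr}]\label{access}
Let $\mu$ be an ergodic $f$-invariant probability measure on $J$ with positive
Lyapunov exponent. Then $\mu$-almost every point is accessible from $U_\infty$.
\end{thm}

By Lindel\"of's theorem, such points are landing points of external rays.

\begin{prop}\label{chain}
If $\Delta$ is tethered, then some thin continuum in $K$ meets $\Delta$ and
contains the landing point of an external ray.
\end{prop}

\begin{proof}
Let $W\subset K$ be a wandering continuum which meets $\Delta$ and contains a
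critical point of $f$. Since $\Delta$ contains no critical points, $W$ meets $J$
and $W\cap\Delta$ is uncountable. Let $\Pi$ be the countable set of all critical
values of all iterates of $f$. Choose $y_0\in W\cap\Delta$, other than the center,
with $z=f(y_0)\notin\Pi$.

The component $W'$ of $f^{-1}(f(W))$ containing $W$ is wandering, since
$f(W')=f(W)$. It contains a critical point, so it contains a second preimage
$y_1\ne y_0$ of $z$. Let $E_3$ be the hull of $W'$, which is wandering by
Lemma~\ref{hull}. Choose $x\in\Delta\sm\Pi$ on a smaller invariant circle than that
of $z$ and $y_0$. Join $z$ to $x$ and $x$ to $y_0$ by arcs $E_1,E_2\subset\Delta$
which avoid the center and meet each invariant circle at most once. Then
$E_1,E_2,E_3$ are full wandering continua in $K$, and none of $z,x,y_0,y_1$ belongs
to $\Pi$.

\smallskip\noindent\textbf{Claim 1.} \emph{For all $n\ge0$ there are bijections
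\[
f^{-n}(z)\xrightarrow{\ \pi_1\ }f^{-n}(x)\xrightarrow{\ \pi_2\ }
f^{-n}(y_0)\xrightarrow{\ \pi_3\ }f^{-n}(y_1),
\]
commuting with $f$, such that each point and its $\pi_j$-image lie in the same
component of $f^{-n}(E_j)$.}

\smallskip
Join the two marked points of $E_j$ by a path in the $\eta$-neighborhood of $E_j$
which avoids $\Pi$. Lifting this path by all $f^n$ gives bijections which commute
with $f$. For fixed $n$ and small $\eta$, the ends of every lift lie in the same
component of $f^{-n}(E_j)$. There are finitely many bijections for each $n$, so a
diagonal argument as $\eta\to0$ proves the claim.

\smallskip
For finite words $w$ in the letters $0,1$ define
\[
z_\emptyset=z,\qquad z_{w0}=\pi_2\pi_1(z_w),\qquad z_{w1}=\pi_3\pi_2\pi_1(z_w).
\]
If $w$ has length $n$, then $z_w\in f^{-n}(z)$ and $z_{wi}\in f^{-n}(y_i)$. By
induction, distinct words of the same length give distinct points, and
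$f(z_w)=z_{w'}$, where $w'$ is $w$ with its first letter deleted.

Let $Z_w$ be the union of the components of $f^{-n}(E_1)$, $f^{-n}(E_2)$,
$f^{-n}(E_3)$ which contain $z_w$, $\pi_1(z_w)$, $\pi_2\pi_1(z_w)$ respectively. It
is a thin continuum in $K$ containing $z_w$, $z_{w0}$ and $z_{w1}$. Apply
Lemma~\ref{shrink} to each $E_j$ with $\eps=1/10$. We find that
$\dia Z_w\le3e^{-n/10}$ for all but $O(e^{2n/5})$ of the $2^n$ words of length $n$.

Give $\{0,1\}^{\mathbb N}$ the $(\frac12,\frac12)$ Bernoulli measure, and let
$\xi|n$ be the initial word of length $n$ of a sequence $\xi$. Since $e^{2/5}<2$,
the Borel--Cantelli lemma shows that for almost every $\xi$ we have
$\dia Z_{\xi|n}=O(e^{-n/10})$. For such $\xi$ the points $z_{\xi|n}$ have a limit
$p(\xi)$, and
\begin{equation}\label{rate}
|z_{\xi|n}-p(\xi)|=O(e^{-n/10}).
\end{equation}
The set $\{p(\xi)\}\cup\bigcup_{n\ge0}Z_{\xi|n}$ is a thin continuum in $K$ which
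contains $z\in\Delta$. It remains to prove the following.

\smallskip\noindent\textbf{Claim 2.} \emph{For almost every $\xi$ an external ray
lands at $p(\xi)$.}

\smallskip
The measurable map $p$ semiconjugates the shift to $f$. So the image $\mu$ of the
Bernoulli measure is invariant and ergodic. Suppose first that $\mu$ is not a point
mass. Then $(f,\mu)$ is a non-trivial factor of a Bernoulli shift and therefore has
positive entropy. Ergodic measures on the Fatou set live on cycles or on invariant
circles in Siegel disks, and have zero entropy. Hence $\mu(J)=1$. By Ruelle's
inequality the Lyapunov exponent of $\mu$ is positive, and Theorem~\ref{access}
applies.

Suppose now that $\mu$ is the point mass at a fixed point $q$. If $|f'(q)|\le1$,
then $|f(\zeta)-q|\le e^{1/20}|\zeta-q|$ for $\zeta$ near $q$. Together with
\eqref{rate} this gives $|z-q|=|f^n(z_{\xi|n})-q|=O(e^{-n/20})$. This is impossible,
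since $z$ is not fixed. Thus $q$ is repelling, and an external ray lands at $q$
\cite[Section 18]{Mi}.
\end{proof}

\subsection{From a landing point to a map onto the circle}

A thin continuum need not be path connected and may cross $\partial\Delta$ many
times. Nevertheless it assigns an internal angle to each of its points in $J$. Let
$T$ be the set of points of $J$ which belong to a thin continuum in $K$ meeting
$\Delta$.

\begin{lem}\label{angle}
For each $x\in T$ there is an angle $\tau(x)$ with the following property. Let
$A\subset K$ be any thin continuum which contains $x$ and meets $\Delta$, and let
$B(r)$ be the component of $A\sm\Delta_r$ containing $x$. Then $B(r)$ meets
$\partial\Delta_r$ for $r$ close to $1$, and the sets $h^{-1}(B(r)\cap\Delta)$ shrink
to $e^{2\pi i\tau(x)}$ as $r\to1$. Moreover, $x$ has an $f$-preimage $x'\in T$ with
$\tau(x')=\tau(x)-\theta$.
\end{lem}

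\begin{proof}
As soon as $A$ meets $\Delta_r$, the boundary bumping theorem shows that $B(r)$
meets $\partial\Delta_r$. The closures of the sets $h^{-1}(B(r)\cap\Delta)$ decrease
to a non-empty subset of $\partial\D$. Suppose that this subset contains two
points. Since $A$ is thin, they are separated by two angles whose internal rays
land outside $A$. Let $\gamma$ be the closure of the union of these rays. For $r$
close to $1$ the set $\gamma\sm\Delta_r$ misses $A$. Then $B(r)$ misses $\gamma$ and
meets both components of $\Delta\sm\gamma$, contrary to Lemma~\ref{cuts}(2). So the
limit is one point.

This point does not change when $A$ is enlarged. The union of two admissible
continua is admissible, so the point does not depend on $A$.

For the last claim choose, for each $r$, a component $B'(r)$ of $f^{-1}(B(r))$ which
meets $\Delta$. It misses $\Delta_r$ and contains a preimage of $x$. The sets
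$h^{-1}(B'(r)\cap\Delta)$ converge to $e^{2\pi i(\tau(x)-\theta)}$. Some preimage $x'$
of $x$ belongs to $B'(r)$ for $r$ arbitrarily close to $1$. The component of
$f^{-1}(A)$ containing $x'$ is thin and contains these sets $B'(r)$. Thus $x'\in T$
and $\tau(x')=\tau(x)-\theta$.
\end{proof}

\begin{prop}\label{circle}
If an external ray lands at a point of $T$, then $\Delta$ is not collapsed.
\end{prop}

\begin{proof}
Preimages of landing points are landing points. By Lemma~\ref{angle} there are
points $a_k\in T$, $k\ge0$, and rays $R_{\be_k}$ landing at them, such that
$t_k=\tau(a_k)$ equals $t_0-k\theta$. The angles $t_k$ are distinct and dense.
Consequently the $a_k$, and hence the $\be_k$, are distinct.

Given finitely many indices, take one thin continuum $A\subset K$ which meets
$\Delta$ and contains the corresponding points $a_k$. (Take the union of one
continuum for each point and a large disk $\overline{\Delta_{r_0}}$.) Let $B_k$ be
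the component of $A\sm\Delta_r$ containing $a_k$, and choose
$p_k\in B_k\cap\partial\Delta_r$. By Lemma~\ref{angle}, for $r$ close to $1$ the
$B_k$ are pairwise disjoint and the points $h^{-1}(p_k)$ have the same cyclic order
as the $t_k$. Define
\[
\Gamma_{ij}=R_{\be_i}\cup B_i\cup h\bigl([h^{-1}(p_i),h^{-1}(p_j)]\bigr)
\cup B_j\cup R_{\be_j}.
\]
For distinct indices $i,j,k,l$ from the finite set, these closed connected sets
have the following properties.
\begin{enumerate}
\item[(i)] $\Gamma_{ij}$ misses $B_k\cup R_{\be_k}$.
\item[(ii)] If $\{t_i,t_j\}$ and $\{t_k,t_l\}$ are unlinked, then
$\Gamma_{ij}\cap\Gamma_{kl}=\emptyset$.
\item[(iii)] If $\{\be_i,\be_j\}$ separates $\be$ from $\be'$, then $R_\be$ and
$R_{\be'}$ lie in different components of $\C\sm\Gamma_{ij}$. The impressions
$\imp(\be)$ and $\imp(\be')$ lie in the closures of these components.
\end{enumerate}
The first two follow from the construction and the third from Lemma~\ref{cuts}(1).

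By (ii) and (iii), if $\{\be_i,\be_j\}$ and $\{\be_k,\be_l\}$ are linked, then so are
$\{t_i,t_j\}$ and $\{t_k,t_l\}$. Exactly one of the three pairings of four points on
a circle is linked, so the converse holds too. Hence $\be_k\mapsto t_k$ preserves or
reverses cyclic order. As the $t_k$ are dense, it extends to a continuous monotone
map $u:\uc\to\uc$ of degree $\pm1$.

Suppose that $u(\be)\ne u(\be')$. Choose disjoint unlinked pairs $\{t_i,t_j\}$ and
$\{t_k,t_l\}$, each of which separates $u(\be)$ from $u(\be')$. By (iii) and (ii),
\[
\imp(\be)\cap\imp(\be')\subset\Gamma_{ij}\cap\Gamma_{kl}=\emptyset.
\]
So we can define $v:J\to\uc$ by setting $v=u(\be)$ on $\imp(\be)$. Impressions are
upper semi-continuous, so $v$ is continuous. By Theorem~\ref{bco}(a), $v$ is
constant on K-sets.

It remains to show that $v$ is not constant on $\partial\Delta$. Suppose that it
equals $t$ there. Choose $t_k\ne t$ and a pair $\{t_i,t_j\}$ which separates $t$ from
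$t_k$. The continuum $B_k$ meets $\Delta$ and $J$, so it contains a point
$x\in\partial\Delta$. By (i), $x$ lies in the component of $\C\sm\Gamma_{ij}$
containing $R_{\be_k}$. But $x\in\imp(\be)$ for some $\be$ with $u(\be)=t$. By (iii),
$x$ lies in the closure of another component, a contradiction.
\end{proof}

\subsection{From the model to a tether}

\begin{prop}\label{converse}
If $\Delta$ is not collapsed, then $\ph$ semiconjugates $f|_{\partial\Delta}$ to the
rotation by $\theta$, and $\Delta$ is tethered.
\end{prop}

\begin{proof}
By Theorem~\ref{bco}(b), $\ph(\Delta)$ is a bounded complementary domain of
$\ph(J)$. The latter is locally connected and is the boundary of its unbounded
complementary domain. Hence $\ph(\Delta)$ is a Jordan domain, with boundary
$S=\ph(\partial\Delta)$.

Let $E$ be the dense set of angles $t$ for which $L_t$ lands, and let $\ell(t)\in S$
be the $\ph$-image of the landing point. Landing points are dense in
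$\partial\Delta$, so $\ell(E)$ is dense in $S$. Suppose that $\ell(t)=\ell(t')$ with
$t\ne t'$. Then $\ph(L_t)$ and $\ph(L_{t'})$ bound a sector whose closure meets $S$ in
one point. So $\ell$ is constant on the part of $E$ in some open arc, and therefore on
the part of $E$ in each forward image of this arc under the rotation. These images
cover the circle, so $\ell$ is constant, a contradiction.

Thus $\ell$ is injective. It preserves or reverses cyclic order, because the curves
$\ph(L_t)$ meet only at the center. Having dense domain and dense image, $\ell$
extends to a homeomorphism $\ell:\uc\to S$. Let $X_t$ be the K-set over $\ell(t)$.
By continuity $f(X_t)=X_{t+\theta}$ for all $t$, which gives the semiconjugacy. Each
curve $\ph(L_t)$ lies between curves $\ph(L_{t'})$ and $\ph(L_{t''})$ with
$t',t''\in E$ arbitrarily close to $t$. So it converges to $\ell(t)$, and $L_t$
accumulates only on $X_t$. Hence
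\[
W_t=X_t\cup(L_t\sm\Delta_{1/2})
\]
is a wandering continuum in $K$ which meets $\Delta$.

It remains to find a critical point in some $X_t$. The set $\Phi^{-1}(S)$ is compact
and infinite, and $\si^m$ maps it onto itself. So it contains angles $\be\ne\be'$ with
$\si^m(\be)=\si^m(\be')$. As the rotation is injective, $X(\be)=X(\be')=X_t$ for some
$t$. The set $X_t$ is a component of $f^{-1}(X_{t+\theta})$, and $X_{t+\theta}$ is full
by Lemma~\ref{hull}. If $X_t$ contained no critical point, then pulling back a small
Jordan neighborhood of $X_{t+\theta}$ would give a neighborhood of $X_t$ on which $f$
is injective. This is impossible, since $R_\be$ and $R_{\be'}$ accumulate only on
$X_t$ and have the same image.
\end{proof}

Propositions~\ref{converse}, \ref{chain} and \ref{circle} give the implications
$(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(1)$ of Theorem~\ref{main1}.

\section{A criterion for non-degeneracy and its applications}\label{criterion}

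\subsection{The criterion}

\begin{proof}[Proof of Theorem~\ref{main2}]
Condition (2) implies (1) by Theorem~\ref{bco}(d),(e) and Theorem~\ref{main1}.
Assume (1). If $\ph(J)$ is a dendrite, then (2) holds by Theorem~\ref{bco}(e).
Otherwise $\ph(J)$ separates the plane, and by Theorem~\ref{bco}(b) some bounded
Fatou domain is not collapsed. By \eqref{orbit} and Sullivan's theorem we may take it
to be periodic. It is then attracting, parabolic or, by Theorem~\ref{main1}, a
tethered Siegel disk. So (2) holds.

If the model is a point, then $\E=\uc$; thus (3) implies (1). Assume (1) again and
choose $\be$ with a dense orbit. Since $\Phi$ is continuous and non-constant, it takes
infinitely many values on this orbit. Hence $X(\be)$ is wandering. Let $I$ be given by
Lemma~\ref{dimension} with $\eps=1/10$. The angles of $\E$ which enter $I$ infinitely
often form a set of dimension at most $2/(5\log d)<1$. The base $d$ expansions of the
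other angles eventually omit a fixed word, of length $n$ say. They form a set of
dimension at most $\log(d^n-1)/\log d^n<1$.
\end{proof}

\subsection{Polynomials whose Siegel disks are tethered}

The simplest tether is a piece of an internal ray.

\begin{cor}\label{accessible}
Let $\Delta$ be a Siegel disk of period $m$. If a critical point of $P^m$ is
accessible from $\Delta$, then $\Delta$ is tethered. In particular, $\partial\Delta$
contains no periodic points and $\partial\Delta\ne J$.
\end{cor}

\begin{proof}
Two internal rays cannot land at the same point. Indeed, they would form a Jordan
curve in $K$ enclosing a sector of $\Delta$, and the point would be an atom of
$\omega$. So if $L_t$ lands at the critical point, the closure of
$L_t\sm\Delta_{1/2}$ is wandering. The last claim follows from Theorem~\ref{main1}
and Proposition~\ref{converse}.
\end{proof}

We now quote the two results which supply tethers for Theorem~\ref{main3}.

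\begin{thm}[Zhang {\cite[Main Theorem]{Zh}}]\label{zhang}
An invariant Siegel disk of a polynomial with rotation number in $\mathcal{PZ}$ is a
Jordan domain with a critical point on its boundary.
\end{thm}

\begin{thm}[Dudko--Lyubich {\cite[Section 1.1 and Section 1.2, item (VI)]{DL}}; see
also \cite{DLL}]\label{star}
For every irrational $\theta$ there is a continuum $H$, containing $0$ and the
critical point of $P_\theta$, which $P_\theta$ maps homeomorphically onto itself. It
is a union of arcs $I_t$ issuing from $0$ and otherwise pairwise disjoint. Here $t$
runs over a subset of $\uc$ invariant under the rotation by $\theta$, and
$P_\theta(I_t)=I_{t+\theta}$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main3}]
For rotation numbers in $\mathcal{PZ}$, apply Theorem~\ref{zhang} to $P^m$ and use
Corollary~\ref{accessible}.

Suppose that $P_\theta$ has a Siegel disk $\Delta$ about $0$. Take the arc $I_t$ of
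Theorem~\ref{star} which contains the critical point. Let $W\subset I_t\sm\{0\}$ be a
subarc joining that point to a point of $\Delta$. Then $W\subset K$ and
$P_\theta^n(W)\subset I_{t+n\theta}\sm\{0\}$. So $W$ is wandering and $\Delta$ is
tethered. If a quadratic polynomial $P$ has a Siegel cycle of period $m>1$, then $P^m$
has a quadratic-like restriction hybrid equivalent to some $P_\theta$ with a Siegel
disk about $0$ (see \cite{DH,Sch}). The conjugacy carries $W$ to a tether for one disk
of the cycle. The other disks are tethered by \eqref{orbit} and Theorem~\ref{main1}.

Now let $P$ be any polynomial whose periodic Siegel disks are tethered. Claim (1)
follows from Theorem~\ref{main1}, Theorem~\ref{bco}(b),(d), Sullivan's theorem and
\eqref{orbit}. Claim (2) follows from Theorem~\ref{main2}.

To prove (3), let $X$ be a periodic K-set without Cremer points. By (1) it is full.
By Theorem~\ref{bco}(f), some iterate $f$ of $P$ maps $X$ to itself and fixes all rays
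landing at bi-accessible periodic points of $X$. Any other fixed point of $f$ in $X$
is the landing point of exactly one ray, which is then invariant. By
Theorem~\ref{fixed}, $X$ is a point. (This is the argument by which \cite{BCO} recovers
Kiwi's theorem. Claim (1) is what makes it available here.)

Conversely, suppose that $\{q\}$ is a K-set of period $n$. All rays of its K-class land
at $q$, and $P^n$ is injective near $q$. So $\si^n$ maps the K-class bijectively onto
itself, and the K-class is finite. By Theorem~\ref{bco}(f), $q$ is not a Cremer point.

Finally, assume that there are no Cremer points. By (3), every preperiodic K-set is a
point which eventually maps to a repelling or parabolic cycle. Its K-class is
therefore a finite set of rational angles. Together with Theorem~\ref{bco}(c),(g), this
proves all of (4) except the claim about $\E$.

All irrational angles now have wandering K-sets. Given $\eps>0$, cover them by the
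interiors of countably many arcs from Lemma~\ref{dimension}. This shows that the angles
of $\E$ whose orbits accumulate on an irrational angle form a set of dimension at most
$4\eps/\log d$, and hence of dimension $0$. The orbit of any other angle has a countable
limit set, so all limits of its orbit averages are measures of zero entropy. By Bowen's
theorem \cite[Theorem 2]{Bo}, the set of angles with this property has zero topological
entropy. For the map $\si$ this means that it has Hausdorff dimension $0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{brjuno}]
By the theorems of Brjuno and Yoccoz \cite{Yo}, $P_\theta$ has a Siegel disk about $0$
exactly when $\theta$ is a Brjuno number. In that case the model is non-degenerate by
Theorem~\ref{main3}(2). Otherwise $0$ is a Cremer point, and the model is a point by
\cite{BO}.
\end{proof}

\end{document}
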